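# Block jumps & the transposition distance of almost all permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A block jump, or transposition, moves a segment of a permutation to the right. Computing the least number of block jumps that sort a permutation is NP-hard. We prove an exact formula for this distance, valid for all but a proportion $O(n^{-1+\varepsilon})$ of the permutations of length $n$. The distance is the cycle bound of Bafna and Pevzner, increased by one when the permutation has more odd than even subsequences. The proof gives a polynomial-time algorithm that sorts almost every permutation optimally. We deduce that the cycle bound fails to be exact with probability asymptotic to $\sqrt{2/(\pi n)}$. We also obtain a limit law: the distance has mean $\frac{n+1}{2}-\frac{\ln(2n)+\gamma}{4}+o(1)$ and Gaussian fluctuations.

## 1 Introduction

Every rule for rearranging a list defines a distance on permutations, namely the least number of steps needed to sort. Banderier, Baril and Moreira Dos Santos (2017) studied the rule in which one entry jumps to the right. They showed that the distance from the identity is the number of entries that are not left-to-right maxima. From this formula they derived the distribution of the distance and the forbidden patterns of its balls.

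Their model simplifies a question from genomics: how many mutations separate two genomes? A transposition usually carries a whole segment of genes, so we allow a block of any length to jump. We write $d(\sigma)$ for the least number of such *block jumps* that sort $\sigma$. It is known as the *transposition distance*.

$$1\ \boxed{2\ 3}\ 4\ 5\ 6\ 7\quad\rightsquigarrow\quad 1\ 4\ 5\ 6\ \boxed{2\ 3}\ 7$$

*Figure 1: A block jump.*

Bafna and Pevzner (1998) proved a lower bound $\ell(\sigma)$, defined from the cycles of an auxiliary permutation. Elias and Hartman (2006) approximated $d$ within a factor $11/8$, and Bulteau, Fertin and Rusu (2012) proved that computing $d$ is NP-hard. Eriksson et al. (2001) showed that $\lfloor(2n-2)/3\rfloor$ jumps suffice for $n\ge9$. Silva et al. (2026) lowered this by one for $n\equiv1 \pmod 3$, $n\ge16$.

The cycles of the auxiliary permutation are well understood (Doignon and Labarre, 2007). For signed reversals, the analogous cycle bound is known to be almost always exact (Caprara, 1999). For block jumps, as far as we know, even the leading term of the typical distance had only been located between $n/2$ and $2n/3$.

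We determine the typical distance exactly. Let $\Delta(\sigma)$ be the number of subsequences of $\sigma$ whose pattern is an even permutation, minus the number whose pattern is odd. We prove that

$$d(\sigma)\ \ge\ \ell(\sigma)+\mathbf 1_{\Delta(\sigma)<0}$$

for every $\sigma$, **with equality for all but a proportion $O(n^{-1+\varepsilon})$ of $\mathcal S_n$**.

The sign of $\Delta$ is an Arf invariant. It appears in the classification of interval exchanges (Kontsevich and Zorich, 2003; Delecroix, 2013), where De Mourgues and Sportiello (2017) use a signed sum of the same kind. Its role in sorting appears to be new. For the upper bound we borrow the strategy of absorption (Rödl, Ruciński and Szemerédi, 2006) in its iterative form (see Barber et al., 2020).

**Plan of the article.** Section 2 recalls the description of block jumps by cycles. Section 3 proves the lower bound and two deterministic sorting lemmas. Section 4 proves the exact formula (Theorem 3). Section 5 derives the asymptotics and the limit law. Section 6 lists open questions.

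## 2 Cycles and patterns in permutations

Put $N=n+1$. We encode $\sigma\in\mathcal S_n$ by the cycle $\alpha=(0\ \sigma_1\cdots\sigma_n)$, and the target by $\omega=(0\ 1\cdots n)$. Permutations are composed from right to left. Everything below applies to any pair of $N$-cycles.

We picture $\alpha$ as a circle made of $N$ consecutive arcs, one for each element. The *point* $x$ is the final endpoint of the arc of $x$. We write $(x,y]$ for the set of elements between the points $x$ and $y$.

A 3-cycle $t=(a\,b\,c)$ is *oriented* if $a,b,c$ occur in this cyclic order. Replacing $\alpha$ by $\alpha t$ glues the left side of each point $z$ to the right side of $t(z)$. If $t$ is oriented, this exchanges the blocks $(a,b]$ and $(b,c]$, and these operations are exactly the block jumps. If $t$ is not oriented, its three arcs close up into three separate circles.

Let $\rho=\alpha^{-1}\omega$, which is an even permutation. A jump replaces $\rho$ by $t^{-1}\rho$, and sorting means reaching $\rho=\mathrm{id}$. We call a cycle odd or even according to its length. If $\rho$ has $\operatorname{cyc}(\rho)$ cycles, of which $\operatorname{odd}(\rho)$ are odd, we set

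$$\ell=\frac{N-\operatorname{odd}(\rho)}2 .$$

Multiplication by a 3-cycle changes $\ell$ by at most one, so $d\ge\ell$ (Bafna and Pevzner, 1998). We call $t$ *efficient* if it lowers $\ell$. When all cycles of $\rho$ are odd, this means that $a,b,c$ lie in this order on one cycle and split it into three odd cycles.

A 3-cycle $(x\ \rho x\ \rho^2x)$ is called *elementary*. It is efficient, since it deletes $x$ and $\rho x$ from their cycle and makes them fixed points. It stays elementary under 3-cycles disjoint from it.

For a set $W$ of points, $\alpha_W$ denotes the cyclic order induced on $W$. The arcs between consecutive points of $W$ are called *pieces*. If $\rho$ fixes every point outside $W$, the circles $\alpha$ and $\omega$ consist of the same pieces, and

$$\alpha_W=\omega_W\,\rho^{-1}. \tag{1}$$

Let $\varphi$ be a permutation of $m$ points with cycle lengths $\lambda_i$. Let $p(\varphi)$ be the probability that its product with a uniform $m$-cycle is an $m$-cycle. Boccara (1980) proved that

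$$p(\varphi)=\int_0^1\prod_i\bigl(x^{\lambda_i}-(x-1)^{\lambda_i}\bigr)\,dx .$$

**Lemma 1 (Products of long cycles).**

1. *If $\varphi$ is an even permutation, then $p(\varphi)\ge 1/(8m)$.*
2. *If $\varphi$ moves $M$ points, then $p(\varphi)\le4/M$.*
3. *If $\varphi$ is even and has at most $\ln^2m$ cycles, then $mp(\varphi)=2+O(\ln^2m/m)$.*
4. *The product of a fixed and a uniform $m$-cycle is conjugate to $\varphi$ with $mp(\varphi)$ times the probability that a uniform permutation is.*

*Proof.* For even $\varphi$, the integrand is nonnegative and symmetric about $1/2$. It is at least $1/4$ on $[1-\frac1{2m},1]$, which gives 1.

A fixed point contributes a factor 1. A cycle of length $\lambda\ge2$ contributes at most $(x^2+(1-x)^2)^{\lambda/2}\le e^{-\lambda x(1-x)}$ in absolute value. This gives 2.

For 3, the same bound and the symmetry leave only the range $1-x\le\ln^2m/m$. There the integrand is $x^M(1+O(\ln^6m/m^2))$, and $m-M\le\ln^2m$.

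Finally, $\varphi$ is the product of $(m-1)!\,p(\varphi)$ ordered pairs of $m$-cycles, which gives 4. ∎

**Definition 1 (Pattern balance).** The *balance* $\Delta(\sigma)$ is the sum, over all $2^n$ subsequences of $\sigma$, of the sign of their pattern.

For instance, $\Delta(\mathrm{id})=2^n$ and $\Delta(4321)=1+4-6-4+1=-4$.

## 3 Iteration of block jumps: a structural description of the obstruction

We first write the balance in cyclic form. For a set $S$ of elements of odd size, let $s(S)$ be the sign of the permutation taking its $\alpha$-order to its $\omega$-order. This does not depend on where either circle is opened. Adjoining $0$ to the subsequences of even length gives $\Delta=\sum_S s(S)$, where $S$ ranges over the sets of odd size.

For distinct points $x,y$, put

$$\chi_{xy}(S)=(-1)^{|S\cap(x,y]|},\qquad \Delta_{xy}=\sum_S s(S)\chi_{xy}(S).$$

Since $|S|$ is odd, $\Delta_{yx}=-\Delta_{xy}$.

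**Lemma 2 (Effect of a jump on the balance).**

1. *If $\rho$ has an even cycle, then $\Delta=0$. Otherwise every efficient jump doubles $\Delta$.*
2. *If an elementary 3-cycle $t$ is not oriented, the jump $t^{-1}$ changes $\Delta$ into $-\Delta$.*
3. *Let $a$ and $b=\rho a$ lie on an even cycle, and let $c$ lie on another cycle. A jump $(a\,b\,c)$ changes $\Delta$ into $\Delta_{bc}$. A jump $(b\,a\,c)$ changes it into $-\Delta_{bc}$.*
4. *An elementary jump avoiding $x$ and $y$ doubles $\Delta_{xy}$.*

*Proof.* Suppose that $\rho x\ne x$, and list both circles starting from $x$. Then $x$ is in no inversion, and $\omega x$ is inverted exactly with the elements of $(x,\rho x]$. Hence

$$s\bigl(S\,\triangle\,\{x,\omega x\}\bigr)=s(S)\,\chi_{x,\rho x}(S). \tag{2}$$

This change of variable gives $\Delta_{x,\rho x}=\Delta$.

It also gives $\Delta_{\rho x,y}=-\Delta_{xy}$ for $y\notin\{x,\rho x\}$. Indeed, if $x,\rho x,y$ are in cyclic order, the substitution negates $\chi_{\rho x,y}$, and $\chi_{x,\rho x}\chi_{\rho x,y}=\chi_{xy}$. In the other order it preserves $\chi_{\rho x,y}$, and this product is $-\chi_{xy}$.

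Consequently $\Delta_{x,\rho^jx}=(-1)^{j-1}\Delta$ whenever $j$ is positive and smaller than the length of the cycle. On an even cycle this yields $\Delta=\Delta_{\rho x,x}=-\Delta$, so $\Delta=0$.

A jump $(a\,b\,c)$ multiplies $s(S)$ by

$$(-1)^{|S\cap(a,b]|\,|S\cap(b,c]|}=\tfrac12(1+\chi_{ab}+\chi_{bc}+\chi_{ca})(S).$$

The new balance is therefore $\frac12(\Delta+\Delta_{ab}+\Delta_{bc}+\Delta_{ca})$. Substituting the identities above gives 1, 2 and 3.

For 4, let $b=\rho a$ and $c=\rho b$. Let $\chi'$ be the function $\chi_{xy}$ after the jump, and put $w=s\chi'$. The jump makes $a,\omega a$ adjacent, and also $b,\omega b$. So toggling either pair preserves $\chi'$, and (2) gives

$$\sum w=\sum w\chi_{ab}=\sum w\chi_{bc}=\sum w\chi_{ca}.$$

The new value of $\Delta_{xy}$ is thus $2\sum w$. Moreover $\chi_{xy}$ equals $\chi'$ if $x,y$ lie in the same block. Otherwise it equals $\chi'$ times the function $\chi$ of the third block. The old value of $\Delta_{xy}$ is therefore $\sum w$. ∎

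**Theorem 1 (Lower bound).** *Every permutation satisfies $d\ge\ell+\mathbf 1_{\Delta<0}$.*

*Proof.* If $\Delta<0$, all cycles are odd, and efficient jumps keep $\Delta$ negative. The identity has positive balance, so some jump is not efficient. ∎

For instance, $4321$ has $\ell=2$ but needs three jumps.

We now turn to upper bounds. The next lemma ignores orientation, so that several circles may appear. It shows how to keep them from being short.

**Lemma 3 (Avoiding short circles).** *Let $Z$ be a set of points of $\alpha$, and let $\varphi$ be a permutation of $Z$ whose cycles are odd. Declare some of the pieces long. Call $z\in Z$ safe if the piece ending at $z$ and the piece starting at $\varphi z$ are both long. Suppose that more than three quarters of the points of each cycle are safe.*

*Then $\varphi=t_1\cdots t_k$, where the $t_i$ are 3-cycles and $k=(|Z|-\operatorname{cyc}\varphi)/2$, in such a way that every circle of every $\alpha t_1\cdots t_i$ contains a long piece or is a circle of $\alpha$ or of $\alpha\varphi$.*

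*Proof.* Put $\varphi_i=(t_1\cdots t_i)^{-1}\varphi$. An arrow $y\to z$ of $\varphi_i$ means that the piece ending at $z$ is currently glued to the piece starting at $\varphi y$. Call the arrow *dangerous* if both $y$ and $z$ are unsafe. A circle without a long piece uses only dangerous arrows.

In a first phase, consider a cycle with an unsafe point. By the pigeonhole principle it contains consecutive points $y_0,y_1,y_2,y_3,z$, with the $y_j$ safe and $z$ unsafe. Let $w$ follow $z$, and apply $(y_1\,y_2\,w)$. This fixes $y_1$, splits off the cycle $(y_2\,y_3\,z)$, and creates the arrow $y_0\to w$. None of the new arrows is dangerous.

Set the split-off 3-cycle aside. The remaining cycle has lost three safe points and one unsafe point, so it still satisfies the hypothesis. Repeat until all unsafe points have been set aside. Throughout this phase the dangerous arrows are original ones, and at its end there are none.

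In a second phase, remove all cycles by elementary 3-cycles. The only dangerous arrows created are loops, which correspond to gluings of $\alpha\varphi$. A circle without a long piece is therefore a circle of $\alpha$ in the first phase, and of $\alpha\varphi$ in the second. ∎

A *free jump* creates three new points by subdividing arcs, and applies the oriented 3-cycle $u$ on them. It adds the cycle $u^{-1}$ to $\rho$. Section 4 will supply such jumps at no cost. The first reduction in the next proof is a form of the three-move sequence of Bafna and Pevzner.

**Lemma 4 (Finishing with free jumps).** *Suppose that $\rho$ is a product of $p$ disjoint 3-cycles. Using efficient jumps and at most $2p$ free jumps, one can reach either $\rho=\mathrm{id}$ or a deadlock, in which $\rho$ consists of two unoriented 3-cycles whose points alternate on the circle. A deadlock has $\Delta<0$ and is sorted by three jumps.*

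*Proof.* Outside a deadlock, we lower $p$ using at most two free jumps. If a cycle of $\rho$ is oriented, apply it. So assume that none is.

*Case 1: some cycle $t'$ meets exactly two of the three arcs of another cycle $t$.* Then $t'$ has two points on one circle of $\alpha t$ and one point on a second. In $\alpha tt'$, part of the first circle closes up alone and the rest joins the second.

Choose a new point in the part that closes up alone, one on the second circle, and one on the third. Let $u$ be the corresponding free jump. Its points lie on three different circles of both $\alpha t$ and $\alpha tt'$. As $u,t,t'$ commute, $\alpha u$, $\alpha ut$ and $\alpha utt'$ are single circles. These three jumps lower $p$ by one.

*Case 2: there is no such pair.* Fix a cycle $t$. Since $\alpha\rho$ is a single circle, another cycle $t'$ meets all three circles of $\alpha t$. If $p=2$, we have a deadlock. Otherwise take a third cycle $t''$.

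Apply a free jump with one point on each circle of $\alpha t$, and then apply $t$. This leaves $p$ unchanged. The result is obtained by opening the three circles at the chosen points and concatenating them. We choose the points as follows.

- If $t''$ lies on one circle, open that circle in an arc of $t''$ containing no point of $t'$.
- If $t''$ meets all three, open them so that the point of $t'$ precedes that of $t''$ in exactly two of them.

Now $t'$ meets exactly two arcs of $t''$. Either a cycle is oriented or Case 1 applies.

Finally, a deadlock $tt'$ is sorted by the jumps $t^{-1},t',t^{-1}$. The first negates $\Delta$ and the other two double it, so $\Delta<0$. ∎

## 4 Optimal sorting of a random permutation

Throughout, $c$ denotes positive constants, and we omit integer parts. An event is *overwhelming* if its complement has probability at most $\exp(-N^c)$ for large $N$.

We draw a uniform cycle $\alpha$ by throwing its points independently and uniformly on a circle of length 1. Positions are revealed only when needed, and an unrevealed point is called *fresh*. Jumps at revealed points preserve length. Hence, given the past, the fresh points remain independent and uniform on the current circle.

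A *helper* is an elementary 3-cycle of fresh points. Helpers let us correct orientations while making only efficient jumps.

**Lemma 5 (Correcting orientations).** *Let $Z$ be a set of revealed points. Let $t_1,\dots,t_k$, with $k\le|Z|$, be 3-cycles on $Z$ determined by the past. Suppose that every circle of every $\alpha t_1\cdots t_i$ has length at least $\eta$, and that $M$ disjoint helpers are available.*

*If $\eta|Z|=o(1)$ and $\eta M\ge N^c$, then with overwhelming probability we can perform $t_1,\dots,t_k$ as jumps, inserting at most two helper jumps before each. The helpers inserted before $t_i$ do not depend on $t_{i+1},\dots,t_k$.*

*Proof.* Reveal the first point of every helper. To *search* an arc means to examine, in a fixed order, the unexamined helpers whose first point lies in it, until one is accepted. We accept only oriented helpers. We also require their second and third points to be at distance at least $3\eta$ from each other, from their first point, from $Z$, and from all previously accepted points. These distances are measured on the initial circle, and they exclude a set of length $o(1)$.

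Suppose that $t_i$ is not oriented. Let $A_1,A_2,A_3$ be its arcs, with $A_1$ the longest. Search $A_2$ for a helper whose other points lie in the second and fourth fifths of $A_1$. Its jump moves part of $A_1$ into $A_2$, and leaves both with length at least $1/15$. Then search $A_3$ for a helper whose other points lie in $A_1$ and $A_2$. Its jump makes $t_i$ oriented.

Each examined helper is accepted with conditional probability at least $1/300$. It remains to show that no search runs out of helpers.

Divide the initial circle into equal cells of length $\eta$. Let $\mathcal A$ consist of these cells and of all circles of the products $\alpha t_1\cdots t_i$, viewed as subsets of the initial circle. This family has polynomial size and is fixed before the helpers are revealed. So, with overwhelming probability, two things hold for every $A\in\mathcal A$. It contains the first points of at least $\eta M/2$ helpers, and these helpers are not all examined and rejected. A search therefore succeeds whenever its arc contains a member of $\mathcal A$ free of accepted points.

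A searched arc is a circle of $\alpha t_1\cdots t_i\,h$, where $h$ is the product of the accepted helpers. If this circle passes through no gluing made by a helper, it is itself such a member of $\mathcal A$.

Otherwise, consider the last accepted helper with a gluing on this circle. That gluing involves a side of its second or third point. The interval of length $3\eta$ on that side contains no point of $Z$ or of an earlier accepted helper. It contains no point of a later one either, since the nearest such point would give a gluing on the same circle. So it contains a cell free of accepted points. ∎

**Lemma 6 (Few crowded points).** *Let $B\subseteq Z$ consist of at least $N^c$ fresh points, and let $\eta|Z|=o(1)$. With overwhelming probability, at most $|B|/50$ points of $B$ lie within distance $\eta$ of another point of $Z$.*

*Proof.* Reveal $Z\setminus B$, and then $B$ in a fixed order. Each new point is within $\eta$ of an earlier one with conditional probability $o(1)$. With overwhelming probability this happens at most $|B|/100$ times. The same holds for the reverse order of $B$, and every crowded point is counted in one of the two orders. ∎

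Lemma 5 needs many helpers for each prescribed jump. To make progress, we also need many jumps for each helper.

Given $m$, put $Q=m^{0.05}$ and $k=m^{0.3}$. A *batch* is a family of $k$ disjoint elementary 3-cycles $(a_i\,b_i\,c_i)$ with two properties:

- the $a_i$, the $b_i$ and the $c_i$ lie in three arcs separated by gaps of length at least $1/Q$;
- the $a_i$ increase along their arc, and the $b_i$ decrease along theirs.

If one member of a batch is oriented, they all are. They can then be performed in the order $i=1,\dots,k$, because the $i$-th jump leaves intact every arc from $a_j$ to $b_j$ with $j>i$. If they are not oriented, one oriented helper with a point in each gap orients them all. A helper has this property with probability at least $Q^{-3}$.

**Lemma 7 (Batches are hard to avoid).** *For large $m$, the probability that $j\ge m^{0.99}$ triples of independent uniform points contain no batch is at most $m^{-0.02j}$.*

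*Proof.* Divide the circle into $Q$ equal cells. The probability that at least $j/2$ triples have two points in equal or adjacent cells is at most $2^j(9/Q)^{j/2}$.

Otherwise, group the $s\ge j/2$ other triples according to their three cells. There are at most $Q^3$ groups, of sizes $s_1,s_2,\dots$. In each group, the order of the second points relative to the first points is a uniform permutation, independently between groups.

At most $k^{2s_i}$ permutations of length $s_i$ avoid the decreasing pattern of length $k$, since each is a union of $k$ increasing subsequences. The conditional probability of having no batch is thus at most

$$\prod_i\frac{k^{2s_i}}{s_i!}\le\frac{(k^2Q^3)^s}{s!}\le\Bigl(\frac{2ek^2Q^3}{j}\Bigr)^{j/2}.$$

The sum of the two bounds is at most $m^{-0.02j}$. ∎

**Lemma 8 (No short cycles).** *Let $2\le q\le\sqrt m$, with $m$ large. With probability at least $c/q$, the product of a fixed and a uniform $m$-cycle has no cycle shorter than $q$.*

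*Proof.* By parts 1 and 4 of Lemma 1, it suffices to bound the proportion of $\mathcal S_m$ formed by the even permutations with this property. With $h(z)=\sum_{j<q}z^j/j$, their exponential generating function is

$$\frac12\Bigl(\frac{e^{-h(z)}}{1-z}+(1+z)e^{h(-z)}\Bigr).$$

Integration on $|z|=1+1/q$ gives the coefficient $\frac12e^{-h(1)}+O(q^4e^{-m/(2q)})$. Finally, $e^{-h(1)}\ge1/(eq)$. ∎

Fix $0<\varepsilon<10^{-5}$, and call a cycle of $\rho$ *short* if its length is at most $N^\varepsilon$. Choose a set $P=P(\rho)$ consisting of all points of the short cycles, together with two consecutive points of each other even cycle. We say that $\alpha$ is *spread* if any two points of $P$ are at least $N^{2\varepsilon}$ steps apart on $\alpha$.

**Theorem 2 (Sorting with prescribed cycles).** *Let $\rho$ be an even permutation with at most $\ln^2N$ cycles, and let $\alpha$ be a uniform $N$-cycle. With overwhelming probability, uniformly in $\rho$, the following implication holds. If $\alpha$ is spread and $\omega=\alpha\rho$ is an $N$-cycle, then*

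$$d=\ell+\mathbf 1_{\Delta<0},$$

*and $\Delta\neq0$ when all cycles of $\rho$ are odd.*

*Proof.* We set aside a supply of free jumps, shrink the rest of the problem until it is much smaller than this supply, and finish with Lemma 4.

An *interval* means a sequence of consecutive points on a cycle of $\rho$. The longest cycle has at least $N/\ln^2N$ points. Choose in it three well separated intervals avoiding $P$. The first is used in Step 1. The second supplies $N^{1-\varepsilon}$ helpers for Step 3. The third, called $R_0$, has $N/\ln^3N$ points.

**Step 1: setting aside free jumps.** Put $r=N^\varepsilon$ and $L=N^{0.99}$. Take $r$ groups of six consecutive intervals, each interval having $4L$ points. From the middle half of each interval keep every second point, alternating the parity from one interval to the next. In each group, call the resulting sets $X_1,X_2,X_3,X_3',X_2',X_1'$, in this order.

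A *link* is a pair $(x_i,x_i')\in X_i\times X_i'$ with $\alpha(x_i)=x_i'$. Each of the $3r$ pairs of sets has $L^2/(N-1)$ links on average. Moving one point changes this number by $O(1)$. By the bounded differences inequality, all these numbers are within a factor $1\pm N^{-0.3}$ of their mean, with overwhelming probability.

Choose one link uniformly in each pair of sets. There are $L^{6r}$ possible systems of links, and each is present with probability $(1+o(1))(N-1)^{-3r}$. On the event just described, a system that is present is chosen with probability $(1+o(1))(L^2/(N-1))^{-3r}$. It therefore suffices to bound the probability of failure conditionally on the presence of one fixed system. We fix one from now on.

Let $\theta$ be the product of the $r$ cycles $(x_1\,x_2\,x_3)$. Let $\tau=\alpha\theta\alpha^{-1}$ be the product of the cycles $(x_1'\,x_2'\,x_3')$. Until Step 5 we sort towards the modified target

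$$\omega^*=\tau^{-1}\omega\tau,\qquad\text{for which}\qquad \rho^*=\alpha^{-1}\omega^*=\theta^{-1}\rho\,\tau .$$

By the choice of orders and parities, each group splits four odd cycles off the longest cycle. Each of these has at least $L$ points, exactly one of which belongs to a link. In particular, $\ell(\rho^*)=\ell(\rho)-2r$.

**Step 2: a dual experiment.** We draw the conditioned cycle $\alpha$ from independent points as before, placing each $x_i'$ just after $x_i$, at distance zero. Points of links are never counted as fresh. The lengths of the elements are independent of the cyclic order.

The condition $\alpha(x_i)=x_i'$ also reads $\omega^*(y_i)=x_i'$, where $y_i=(\rho^*)^{-1}x_i$ belongs to no link. In the *dual experiment*, we draw $\omega^*$ from independent points on a *target circle*, with $x_i'$ just after $y_i$.

The two experiments give the same weight to every outcome in which $\alpha$ and $\omega^*$ are both $N$-cycles. Only these outcomes matter. Hence we may assume any event that is overwhelming in the dual experiment.

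Now fix a set $W$ and a permutation $\varphi$ of $W$. In the dual experiment $\omega^*_W$ is uniform and independent of the lengths of the pieces. These lengths are distributed as the spacings of independent uniform points. The map $\omega^*_W\mapsto\omega^*_W\varphi^{-1}$ is injective, so (1) gives the following.

> (∗) The probability that $\omega^*\varphi^{-1}$ is a single circle on which $W$ has a given rotation-invariant property is at most the probability of that property for independent uniform points.

If $W$ contains both $y_i$ and $x_i'$, it is understood that $x_i'$ stays just after $\varphi y_i$. This prescribes one adjacency in each cyclic order and does not affect the comparison.

**Step 3: removing short and even cycles.** Reveal $P$. If $\alpha$ is spread, then outside an event of probability at most $\exp(-N^c)$ these points are at mutual distance at least $\eta=N^{2\varepsilon-1}/2$. Lemma 5 then applies to any sequence of at most $|P|$ 3-cycles on $P$. We use it for the following efficient sequence.

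1. Reduce each short cycle to length 1 or 2 by elementary 3-cycles.
2. Pair up the even cycles. For each pair apply $(a\,b\,c)$, where $a,b\in P$ are consecutive on one cycle and $c\in P$ lies on the other. This leaves two odd cycles.
3. Remove any resulting 3-cycles contained in $P$.

For the last pair we may use $(b\,a\,c)$ instead. This moves $a$ to the other cycle, and also leaves two odd cycles. We thus have two runs, which agree until the last pair is treated. By parts 3 and 4 of Lemma 2, one of them then has $\Delta(\alpha,\omega^*)\ge0$. When there are even cycles, this is the run we retain. All estimates below are made for both runs separately, so this choice causes no bias.

Up to the pairs of points deleted by helpers, the current permutation is now a fixed permutation $\rho_1$. Its $O(r)$ nontrivial cycles are odd. Each has at least $N^\varepsilon-1$ points, at most four of which belong to $P$.

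**Step 4: shrinking the support.** Put $a=10^{-4}$ and $m_0=N$. Let $m_{i+1}$ be the odd integer nearest to $m_i^{1-a}$. Let $J$ be the first index with $m_J\le N^{\varepsilon/20}$. It is bounded in terms of $\varepsilon$.

We use nested sets $V_0\supset V_1\supset\dots\supset V_J$. Here $V_0$ is the support of $\rho_1$. For $i\ge1$, the set $V_i$ is an interval of $m_i$ points, and $R_i$ denotes its second half. At the start of stage $i$, the following will hold:

- the current permutation is induced by $\rho_1$ on a subset of $V_i$, and all its cycles are odd;
- the interval $R_i$ is intact and fresh.

Write $m=m_i$. Reserve the first $m^{1-3a}$ points of $R_i$ as a *buffer*, and the next $3m^{0.9}$ points as helpers. The rest of $R_i$ contains at least $m^a/\ln^4N$ disjoint candidates $V$ for $V_{i+1}$. At stage 0, each other nontrivial cycle also receives a buffer. This is an interval of $m^{1-3a}$ points, or the whole cycle if it is shorter.

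*(a) Choice of $V_{i+1}$.* Let $\rho_V$ be the cycle obtained by closing up the interval $V$. Put

$$q=m^{a/2},\qquad \eta=\frac{q}{2m_{i+1}} .$$

In the dual experiment the orders $\omega^*_V$ of the candidates are independent and uniform. By Lemma 8, with overwhelming probability some $\omega^*_V\rho_V^{-1}$ has no cycle shorter than $q$. The lengths of the pieces are independent of the order. So, with overwhelming probability, every cycle of at least $q$ pieces has length at least $\eta$.

We can thus choose $V=V_{i+1}$ so that

$$\text{every circle of }\omega^*\rho_V^{-1}\text{ has length at least }\eta. \tag{3}$$

There are at most $N^J$ possible sequences of intervals. We make the remaining estimates for each fixed sequence and take a union bound. The choice of intervals therefore does not affect freshness.

*(b) Removing most points.* Let $D$ be the set of remaining points outside the buffers, the reserved helpers and $V$. Suppose that $|D|\ge m^{1-4a}$. Then $D$ contains at least $|D|/4$ disjoint elementary 3-cycles avoiding the links.

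The state is determined by $D$ and by the set of helpers performed. For a given size of $D$, the number of possible states is at most

$$\binom m{|D|}2^{m^{0.9}}\le m^{0.001|D|}.$$

By (∗) and Lemma 7, each of them is a single circle without a batch in $D$ with probability at most $m^{-0.005|D|}$. With overwhelming probability, every such state that we can reach therefore contains a batch.

Reveal $D$, and perform batches until $|D|<m^{1-4a}$. There are at most $m^{0.7}$ batches. With overwhelming probability each needs at most $m^{0.16}$ helpers to be examined, so the reserved helpers suffice.

*(c) Removing the rest.* Let $Z$ consist of all remaining points outside $V$, together with the first point of $V$. Then $|Z|\le m^{1-2a}$, so $\eta|Z|=o(1)$. The current permutation factors as $\varphi\rho_V$, where $\varphi$ is the permutation induced on $Z$. All cycles of $\varphi$ are odd, since $|V|$ is odd.

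In each cycle of $\varphi$, all but a proportion $o(1)$ of the points are fresh buffer points. Reveal $Z$, and declare a piece long if its length is at least $\eta$. A point $z$ is safe when neither $z$ nor $\varphi z$ is crowded. By Lemma 6, more than three quarters of each cycle are safe, with overwhelming probability.

Apply Lemma 3. Since $\alpha\varphi=\omega^*\rho_V^{-1}$, property (3) shows that all the intermediate circles have length at least $\eta$. Lemma 5 now performs the factorization of $\varphi$, using $m_{i+1}/7$ helpers from the first half of $V$. All these jumps are efficient, and the conditions for stage $i+1$ hold.

**Step 5: using the free jumps.** We are left with one odd cycle on a set $W\subseteq V_J$, where $|W|\ge m/2$ and $m=m_J$.

Return to the true target $\omega=\tau\omega^*\tau^{-1}$. The current circle agrees with $\omega^*$ on both sides of each element $x_i'$. Hence $\alpha^{-1}\omega$ is the product of the cycle on $W$ and of $r$ *switches*

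$$(y_1\,y_2\,y_3)(x_3'\,x_2'\,x_1').$$

The values of $\ell$ for the two targets again differ by $2r$. So every jump made so far was also efficient for $\omega$.

The two cycles of a switch sit at the same three places, with opposite orientations. We can use a switch in two ways, both consisting of efficient jumps.

- We can *cancel* it by performing one cycle and then the other. This only permutes three elements of length zero.
- If its first cycle is oriented, we can perform that cycle alone. This has exactly the effect of a free jump at these three places.

Cancelling all switches would give a pair conjugate to $(\alpha,\omega^*)$. The current balance therefore has the same sign for both targets.

Declare a piece between points of $W$ long if its length is at least $m^{-2}$. Apply Lemma 6 to $V_J$ on the target circle. It shows that more than three quarters of $W$ is safe. Lemma 3 then factors the cycle on $W$ so that every intermediate circle contains a long piece.

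Imagine for a moment that free jumps are available anywhere inside the long pieces. Before each unoriented factor, make a free jump with a point in each of its three arcs. Each arc meets the interior of a long piece, because it is either an intermediate circle of Lemma 3 or passes through the point of an earlier free jump. The factor then becomes oriented.

After the last factor, at most $m/2$ disjoint 3-cycles remain, and we apply Lemma 4. Their points are interior to long pieces, so every gap between them meets a long piece. The further free jumps can thus also be placed in long pieces. This imaginary procedure uses at most $5m$ new points. Only their order within each long piece matters.

Divide the target circle into cells of length $m^{-4}$. Each long piece contains more than $5m$ cells, so we can move the new points into distinct cells without changing their order. In the dual experiment the $3r$ places of the switches are independent and uniform. Since $rm^{-12}\ge N^{0.4\varepsilon}$, with overwhelming probability every ordered triple of cells contains a switch.

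Select one switch for each imaginary free jump, cancel all the others, and carry out the procedure. Using only efficient jumps, we reach either $\omega$ or a deadlock.

In the first case $d=\ell$, and Theorem 1 shows that $\Delta\ge0$. In the second case the final balance is negative. By Step 3 this cannot happen if $\rho$ had even cycles. So all cycles were odd, the balance was negative from the start, and we finish in $\ell+1$ jumps in total. In both cases, if all cycles of $\rho$ are odd, then $\Delta\ne0$ by Lemma 2. ∎

We can now state the main result.

**Theorem 3 (The distance of almost all permutations).** *For every $\varepsilon>0$, a uniform permutation $\sigma\in\mathcal S_n$ satisfies*

$$d(\sigma)=\frac{n+1-\operatorname{odd}(\rho)}{2}+\mathbf 1_{\Delta(\sigma)<0}$$

*with probability $1-O(n^{-1+\varepsilon})$. A randomized polynomial-time algorithm finds an optimal sorting sequence with the same probability.*

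*Proof.* We may take $\varepsilon<10^{-5}$ and prove the bound with $5\varepsilon$ in place of $\varepsilon$. After a random relabelling, $(\alpha,\omega)$ is a uniform pair of $N$-cycles. For a uniform permutation the mean of $2^{\operatorname{cyc}}$ is $N+1$, so Lemma 1 gives

$$\operatorname{Prob}(\operatorname{cyc}(\rho)>K)\le N(N+1)2^{-K}. \tag{4}$$

We may therefore condition on a value of $\rho$ with at most $\ln^2N$ cycles. Then $\alpha$ is a uniform cycle conditioned on the event $E$ that $\alpha\rho$ is an $N$-cycle. Since $\operatorname{Prob}(E)\ge1/(8N)$, Theorem 2 survives this conditioning. It remains to bound the probability that $\alpha$ is not spread.

If $\alpha(x)=x'$, write $\alpha=(x\,x')\tilde\alpha$, where $\tilde\alpha$ is $\alpha$ with $x$ deleted. Then $\alpha\rho$ is conjugate to $\tilde\alpha\rho\,(x\,x')$. So $E$ implies that $\tilde\alpha\tilde\rho$ is a single cycle, where $\tilde\rho$ is $\rho\,(x\,x')$ with $x$ deleted. This operation changes the number of moved points by $O(1)$.

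Iterate it along a prescribed path of $\alpha$ with at most $N^{2\varepsilon}$ steps. At least $N/2$ moved points remain. By Lemma 1, the probability of $E$ given this path is at most $8/N$. Hence

$$\operatorname{Prob}(\alpha\text{ is not spread}\mid E)\le 64\,|P|^2\frac{N^{2\varepsilon}}{N-1}=O(N^{-1+5\varepsilon}).$$

This proves the formula.

The proof of Theorem 2 is the algorithm. Given $\sigma$, it chooses the links and the auxiliary lengths at random, the latter with polynomially many bits. It tries both runs and the polynomially many sequences of intervals. Batches are found by computing longest decreasing subsequences, and all other steps are explicit. ∎

## 5 Enumerative results for the distance

We first bound the distance on most of the exceptional set.

**Corollary 1 (A bound with very few exceptions).** *All but a proportion $\exp(-n^c)$ of the permutations of length $n$ satisfy $d\le(n+\operatorname{cyc}(\rho)+3)/2$.*

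*Proof.* If $N$ is even, append a fixed entry to $\sigma$. This adds one cycle and cannot lower the distance. We now have an odd number $N'\le n+2$ of points, and hence an odd number of cycles. A jump with points on three different cycles merges them. So at most $\operatorname{cyc}(\rho)/2$ jumps lead to a single cycle.

For a single odd cycle the set $P$ is empty. By Theorem 2, the permutations with one cycle and $d>(N'+1)/2$ form a proportion at most $\exp(-N^{c_0})$ of all permutations, for some $c_0>0$.

By (4), we may assume that $\operatorname{cyc}(\rho)\le K=N^{c_0/2}$. At most $(N')^{3K}$ permutations lie within $K$ jumps of a given one. This factor is negligible against $\exp(-N^{c_0})$. ∎

**Theorem 4 (Asymptotics).** *The probability that the bound of Bafna and Pevzner is not exact satisfies*

$$\operatorname{Prob}(d>\ell)\sim\operatorname{Prob}(\Delta<0)\sim\sqrt{\frac{2}{\pi n}}\,.$$

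*Proof.* Permutations with only odd cycles have exponential generating function $\sqrt{(1+z)/(1-z)}$. Its coefficients are asymptotic to $\sqrt{2/(\pi N)}$. By Lemma 1 and (4), all cycles of $\rho$ are odd with probability asymptotic to $2\sqrt{2/(\pi N)}$. By Lemma 2, Theorem 2 and the proof of Theorem 3, the same estimate holds for $\operatorname{Prob}(\Delta\ne0)$.

It remains to show that the two signs are asymptotically equally likely. Consider a permutation with a marked point $x$ such that $(x\,y\,z)=(x\ \rho x\ \rho^2x)$ is an unoriented 3-cycle. Apply the jump $(x\,z\,y)$, and mark $y$. In the new permutation, $(y\,x\,z)$ is elementary and unoriented, and the same operation brings us back.

This involution negates $\Delta$, by Lemma 2. The two signs therefore have the same total number of possible marks. For fixed $\rho$ with at most $\ln^2N$ cycles, the bounded differences inequality gives $N/2+O(N^{0.6})$ possible marks with overwhelming probability. This survives conditioning on $E$. Each sign thus has probability asymptotic to $\sqrt{2/(\pi n)}$, and Theorem 3 concludes. ∎

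**Theorem 5 (Limit law).** *For a uniform permutation of length $n$,*

$$\mathbb E\,d=\frac{n+1}{2}-\frac{\ln(2n)+\gamma}{4}+o(1),$$

*where $\gamma$ is Euler's constant. Moreover,*

$$\frac{d-\frac n2+\frac14\ln n}{\sqrt{(\ln n)/8}}$$

*converges in law to a standard Gaussian variable.*

*Proof.* By Theorem 4, $d\ne\ell$ has probability $O(n^{-1/2})$. By Corollary 1 and (4), $d-\ell=O(\ln^2n)$ outside an event of probability $o(1/n)$. Since $d\le n$ always, $\mathbb E(d-\ell)=o(1)$. It suffices to study $\ell$.

By Lemma 1 and (4), we may replace $\rho$ by a uniform even permutation. Its mean number of cycles of length $j$ is $1/j$ for $j\le N-2$, and $O(1/N)$ otherwise. Summing over odd $j$ gives

$$\mathbb E\operatorname{odd}(\rho)=\tfrac12\bigl(\ln(2N)+\gamma\bigr)+o(1).$$

With $u$ marking odd cycles, even permutations have exponential generating function

$$\frac12\Bigl(\frac{1+z}{1-z}\Bigr)^{u/2}\Bigl((1-z^2)^{-1/2}+(1-z^2)^{1/2}\Bigr).$$

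For $u$ near 1, the dominant singular term is a multiple of $(1-z)^{-(u+1)/2}$. Singularity analysis and the quasi-power theorem (Flajolet and Sedgewick, 2009) show that $\operatorname{odd}(\rho)$ is asymptotically Gaussian, with variance asymptotic to $\frac12\ln N$. The result follows from $\ell=(N-\operatorname{odd}(\rho))/2$. ∎

The permutations at distance at most $p$ form a pattern class $\mathcal C_p$ (see Cerbai and Ferrari, 2018). Theorem 5 locates the threshold of this class. If $p=\frac n2-\frac14\ln n+x\sqrt{(\ln n)/8}$, the proportion of $\mathcal S_n$ lying in $\mathcal C_p$ tends to the standard Gaussian distribution function at $x$.

## 6 Conclusion

Although the transposition distance is hard to compute, two statistics determine it for almost all permutations: the number of odd cycles and the sign of the pattern balance. Several questions remain open.

Our results do not improve the bound on the largest distance in $\mathcal S_n$. Corollary 1 shows that permutations needing appreciably more than $n/2$ jumps are extremely rare, but it does not decide whether they exist.

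The exceptional proportion in Theorem 3 comes from the requirement that the points of $P$ be spread, and it is probably not optimal. What is its true order? Can the exceptional permutations be handled well enough to compute $d$ exactly in expected polynomial time?

Finally, a genome that has evolved for a limited time is better modelled by $p$ random block jumps than by a uniform permutation. It would be interesting to know whether the formula of Theorem 3 holds with high probability for every $p$.
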